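\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lk}{\vec L(\bk)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Game connectivity and adaptive dynamics\\ in games of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

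\begin{abstract}
\noindent Call a game connected if it has a pure Nash equilibrium and best responses lead from each non-equilibrium profile to each pure equilibrium. Johnston, Savery, Scott and Tarbush found the limiting fraction of connected games, among generic games with a pure equilibrium, when all players have the same number of actions. We determine the limit for arbitrary numbers of actions $k_1\ge\dots\ge k_n$, in every regime in which the number of profiles grows, and we do the same for weak acyclicity. The answer depends strongly on the shape of the game. As $n\to\infty$, almost all games are connected exactly when $k_1=o(k_2\cdots k_n)$; the best previous condition for unequal action sets was $k_1\le\delta\sqrt{n/\log n}$. For three players the limit is below $1$ for shape $(k,k,k)$, equals $1$ for $(k^{3/2},k,k)$, and falls to $1/(e-1)$ for $(k^3,k,k)$.
\end{abstract}

\section{Introduction}

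Can players who follow simple rules be expected to settle on a pure Nash equilibrium? In the worst case they cannot: \citet{HM03,HM06} showed that every uncoupled, stationary dynamic that remembers only the last period fails in some game that has such an equilibrium. \citet{JSST23} asked what happens in a typical game. They introduced \emph{connected} games, in which every pure equilibrium can be reached by best responses from every profile that is not itself an equilibrium. They proved that almost all generic games with a pure equilibrium are connected, provided that no player has more than $\delta\sqrt{n/\log n}$ actions, where $n$ is the number of players and $\delta$ is a small constant.

In a second paper, \citet{JSST26} treated games in which all players have the same number $k$ of actions. Their main theorem says that, for fixed $n\ge3$, the connected fraction tends to an explicit constant $1-\zeta_n<1$ as $k\to\infty$. They also showed that it tends to $1$ as $n\to\infty$, uniformly in $k$. They note that their method can be adapted to unequal action sets, but state no result for that case.

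Here we remove all restrictions on the numbers of players and actions. We give a necessary and sufficient condition for almost all games to be connected (Theorem~\ref{thm:criterion}), and we compute the limiting fraction in every regime (Theorem~\ref{thm:limits}). Both results of \citet{JSST26} just quoted are special cases. With equal action sets and $n\ge3$, the only likely obstruction to connectedness is an equilibrium that few profiles can reach. For other shapes this obstruction can disappear, even with three players, and three further obstructions can appear.

The proof in \citet{JSST26} links long cycles in two-player subgames. Such cycles need not exist when the action sets are unequal, and we argue differently. We grow a tree of best-response paths in which the players move in turn, and obtain a tail bound for its size that holds for all shapes. We then connect these trees to equilibria by hiding a few actions of the first player and revealing them at the end.

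\paragraph*{Roadmap} The rest of this section contains the model, the results, their consequences for dynamics, and related work. Section~\ref{sec:random} states two theorems on random digraphs and deduces the results on games. Section~\ref{sec:overview} reduces those theorems to five lemmas, which are proved in Sections~\ref{sec:prelim}--\ref{sec:local}.

\subsection{Model}

A \emph{shape} is an integer vector $\bk=(k_1,\dots,k_n)$ with $n\ge2$ and $k_1\ge\dots\ge k_n\ge2$. Write $[k]=\{1,\dots,k\}$ and
\[
V=[k_1]\times\dots\times[k_n],\qquad N=k_1\cdots k_n,\qquad M=k_2\cdots k_n .
\]
A \emph{game} of shape $\bk$ gives each player $i\in[n]$ a complete and transitive preference relation on the set $V$ of profiles. It is \emph{generic} if no player $i$ is indifferent between two profiles that differ only in coordinate $i$. Its \emph{best-response graph} has vertex set $V$, with an edge from $v$ to $v'\ne v$ if $v'$ arises from $v$ when one player switches to their best response. The pure Nash equilibria are the \emph{sinks}, that is, the vertices with no outgoing edge.

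A digraph is \emph{weakly acyclic} if every vertex can reach a sink along a directed path. It is \emph{connected} if it has a sink and every non-sink can reach every sink. We apply these words to a game through its best-response graph. Among the finitely many generic games of shape $\bk$ that have a pure Nash equilibrium, let $\Phi(\bk)$ be the fraction that are connected and $\Psi(\bk)$ the fraction that are weakly acyclic. Thus $\Phi\le\Psi$.

\subsection{Results on game connectivity}

Our first result says exactly when almost all games are connected. Put
\[
D(\bk)=n+\max_{1\le i<n}\min\{k_1/k_i,\;k_{i+1}\}.
\]

\begin{theorem}\label{thm:criterion}
Along any sequence of shapes with $N\to\infty$,
\[
\Phi(\bk)\to1\quad\text{if and only if}\quad \frac{k_1}{k_2\cdots k_n}\to0\ \text{ and }\ D(\bk)\to\infty .
\]
If $n\ge3$ throughout, then $\Psi(\bk)\to1$ if and only if $D(\bk)\to\infty$.
\end{theorem}

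So $D$ is large if there are many players, or if two players have many actions but far fewer than the first player.

To describe all the limits we need some notation. Call a sequence of shapes \emph{regular} if $N\to\infty$, the ratio $k_1/M$ tends to some $\rho\in[0,\infty]$, and either $n\to\infty$, or $n$ is constant and each player $i$ is of one of the following kinds:
\begin{itemize}[nosep]
\item \emph{large}: $k_i/k_1\to\alpha_i>0$;
\item \emph{medium}: $k_i\to\infty$ and $k_i/k_1\to0$;
\item \emph{small}: $k_i$ is constant.
\end{itemize}
Every sequence with $N\to\infty$ has a regular subsequence. When $n$ is constant, let $I$ be the set of large players, $m$ the number of medium players, and $r=|I|+m$. Let $\cB$ be the product of the action sets of the small players and $b=|\cB|$. If there are no small players, $\cB$ is a single point.

Let $G$ be the best-response graph of a uniformly random generic game among the small players, so that $G$ has vertex set $\cB$. For $A\subseteq\cB$, let $h(A)$ be the expected number of vertices that can reach $A$ in $G$. Take independent copies $(G_\beta)_{\beta\in\cB}$ of $G$, and let $\Gamma$ be the digraph on $\cB$ with an edge from $\beta$ to each other vertex that $\beta$ can reach in $G_\beta$. Fix $o\in\cB$, let $S$ be the set of vertices that can reach $o$ in $\Gamma$, and put
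\[
H=h(S),\qquad \mu=\E H .
\]
If $b=1$ then $H=1$, and otherwise $1<H\le b$. When $r\ge2$ and $m\le1$, let $(q_i)_{i\in I}$ be the smallest solution in $[0,1]^I$ of
\begin{equation}\label{eq:q}
q_i=\E\exp\Big(-H\sum_{j\in I}\big(m\mu+\one_{j\ne i}\big)\frac{\alpha_i}{\alpha_j}(1-q_j)\Big),
\qquad\text{and put}\quad p=\prod_{i\in I}q_i .
\end{equation}

\begin{theorem}\label{thm:limits}
Along a regular sequence of shapes, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\to\infty$ or $m\ge2$, then, with $\gamma=e^{-\rho}$,
\[
\Phi\to\frac{e^{\gamma}-\gamma}{e-1},\qquad \Psi\to1 .
\]
\item If $r\ge3$ and $m\le1$, then
\[
\Phi\to\frac{e^{1-p}-1}{e-1},\qquad \Psi\to\frac{e-e^{p}}{e-1}.
\]
\item If $r=2$, then, with $\theta=e^{1/b}(1-b^{-2})^b$,
\begin{equation}\label{eq:master}
\Phi\to\frac{\theta}{e-1}\Big(1-p+\frac{\gamma^2}{2}+\sum_{a\ge3}\frac{d_a\gamma^a}{a!}\Big),\qquad
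\Psi\to\theta\,\frac{e-e^{p}}{e-1}.
\end{equation}
Here $d_a=\E(1-1/b)^{J_a}$, where $J_a$ is the number of ordered pairs of distinct balls that share a box when $a$ balls are thrown independently and uniformly into $b$ boxes. If $m=1$ then $\gamma=0$. If $m=0$ then
\[
\gamma=e^{-\kappa_1-\kappa_2}-p\,e^{-\kappa_1q_2-\kappa_2q_1},\qquad \kappa_1=\frac1{b\alpha_2},\quad\kappa_2=\frac{\alpha_2}{b}.
\]
\item If $r=1$, then
\[
\Phi\to\frac{\Prob(S=\cB)}{1-(1-1/b)^b},\qquad
\Psi\to\frac{\Prob(\Gamma\text{ is weakly acyclic})}{1-(1-1/b)^b}.
\]
\end{enumerate}
\end{theorem}

For the shape $(k,\dots,k)$ with $n\ge3$ fixed, \eqref{eq:q} becomes $q=e^{-(n-1)(1-q)}$ and $p=q^n$, and (ii) is the main theorem of \citet{JSST26}. The table gives the limits as $k\to\infty$, to three decimal places, for some three-player shapes.
\begin{center}\small
\begin{tabular}{c|cccccc}
shape & $(k,k,2)$ & $(k,k,k^{1/2})$ & $(k,k,k)$ & $(k^{3/2},k,k)$ & $(k^2,k,k)$ & $(k^3,k,k)$\\ \hline
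case & (iii) & (ii) & (ii) & (i) & (i) & (i)\\
$\lim\Phi$ & 0.517 & 0.994 & 0.987 & 1 & 0.627 & 0.582\\
$\lim\Psi$ & 0.878 & 0.998 & 0.995 & 1 & 1 & 1
\end{tabular}
\end{center}

Our theorems identify limits and do not give rates of convergence. In particular they do not replace the following exponential bound, which we use when $k_1<n^{1/3}$.

\begin{theorem}[{\citealp[Theorem~1]{JSST23}}]\label{thm:JSST}
There are $c,\delta>0$ such that $\Phi(\bk)\ge1-e^{-cn}$ for every shape with $k_1\le\delta\sqrt{n/\log n}$.
\end{theorem}

\subsection{Implications for adaptive dynamics in games}

Under the best-response dynamic with inertia, in every period each player independently best-responds with some fixed probability in $(0,1)$, and otherwise repeats their action. In a generic weakly acyclic game, play converges almost surely to a pure Nash equilibrium from every starting profile \citep{Young04}. Theorem~\ref{thm:criterion} therefore gives the following.

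\begin{proposition}
If $D(\bk)\to\infty$, then the best-response dynamic with inertia converges almost surely to a pure Nash equilibrium, from every start, in all but a vanishing fraction of the generic games of shape $\bk$ that have one. In particular, this holds as $n\to\infty$, whatever the numbers of actions.
\end{proposition}

If instead one uniformly random player best-responds in each period, then almost sure convergence from every start is equivalent to weak acyclicity. For that dynamic, Theorem~\ref{thm:limits} gives the exact limiting fraction of games in which convergence is guaranteed.

\subsection{Related work in game theory}

The number of pure equilibria of a large random game is asymptotically Poisson when $n$ or at least two of the $k_i$ grow; see \citet{RS00}. Reachability of equilibria with many players and two actions was studied by \citet{ACSZ21} and \citet{CNZ24}. With two players and many actions, best responses usually end in a cycle \citep{ACH21,HJM23}, and such cycles are counted in \citet{PHF19} and \citet{KLZ26}. This is the subcase $b=1$ of Theorem~\ref{thm:limits}(iii), and our count of traps extends theirs.

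Several ideas below come from earlier work. The random digraph, the division of sinks into good and bad ones, and the use of a backward branching process together with factorial moments are taken from \citet{JSST23,JSST26}. Our sweeps are rounds of the clockwork dynamic of \citet{HJM23}. Hiding part of the randomness is a form of sprinkling, as used for the hypercube by \citet{AKS82}.

\section{Random subgraphs of directed Hamming graphs}\label{sec:random}

An \emph{$i$-line}, or line in direction $i$, is a set of $k_i$ vertices of $V$ that agree outside coordinate $i$. Let every line independently choose one of its vertices uniformly at random as its \emph{winner}. The digraph $\Lk$ has an edge to the winner of each line from each other vertex of that line. Permuting the profiles of one $i$-line within player $i$'s preference relation is a bijection on generic games. Hence $\Lk$ is distributed as the best-response graph of a uniformly random generic game.

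We call the $1$-lines \emph{columns} and identify them with the $M$ points of $U=[k_2]\times\dots\times[k_n]$. The winner of column $u$ is $w(u)=(x(u),u)$, and a line \emph{reaches} whatever its winner can reach. For $x\in[k_1]$, the set $\{x\}\times U$ is a \emph{layer}. Let $R(v)$ be the set of vertices that $v$ can reach, including $v$, and let $Q(u)$ be the set of columns that meet $R(w(u))$. Note that $u'\in Q(u)$ implies $Q(u')\subseteq Q(u)$. The absolute constant $\eps>0$ in the next definition is fixed in Section~\ref{sec:wide}.

\begin{definition}
A column $u$ is \emph{wide} if $|Q(u)|\ge\eps M/n$, and \emph{narrow} otherwise. A sink is \emph{good} if every wide column reaches it, and \emph{bad} otherwise.
\end{definition}

\begin{definition}
A \emph{feeder} of a sink $z$ is a vertex in the column of $z$ whose only out-neighbour is $z$. When $r=2$, such vertices on the $2$-line through $z$ also count as feeders, and we make three further definitions. A \emph{plane} is a set $[k_1]\times[k_2]\times\{\beta\}$ with $\beta\in\cB$. A \emph{trap} is a directed cycle in a plane with no edge leaving it. A \emph{fork} is a vertex with exactly two out-neighbours, both of which are sinks in its own plane. When $r\neq2$ or $n\to\infty$ there are no traps or forks.
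\end{definition}

A vertex wins all its lines in directions $2,\dots,n$ with probability $1/M$, independently for the vertices of one column. So
\begin{equation}\label{eq:feeder}
\Prob(z\text{ has no feeder in its column}\mid z\text{ is a sink})=(1-1/M)^{k_1-1}.
\end{equation}

Call a regular sequence \emph{ordinary} if it falls under case (i), (ii) or (iii) of Theorem~\ref{thm:limits} and satisfies $n\ge3$ and $k_1\ge n^{1/3}$. Along such a sequence $k_1\to\infty$ and $n^2/M\to0$. We write \emph{whp} for `with probability tending to $1$'. The first of our two theorems on $\Lk$ lists all the obstructions.

\begin{theorem}\label{thm:obstructions}
Along an ordinary sequence, whp both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\Lk$ is weakly acyclic if and only if it has a good sink and no trap.
\item $\Lk$ is connected if and only if it has a sink, all sinks are good, there is no trap, there is no feeder if there are at least two sinks, and there is no fork if there are at least three sinks.
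\end{enumerate}
\end{theorem}

The second gives their distribution. In cases (i) and (ii) put $\theta=d_a=1$. Put $p=0$ in case (i) and $\gamma=1-p$ in case (ii). With these conventions, \eqref{eq:master} is the assertion of Theorem~\ref{thm:limits} in each of the cases (i)--(iii). The \emph{status} of a sink records whether it is good and whether it has a feeder.

\begin{theorem}\label{thm:law}
Along an ordinary sequence, the number of sinks is asymptotically Poisson with mean $1$. Given that there are exactly $a$ sinks, listed in random order, the following are asymptotically independent:
\begin{itemize}[nosep]
\item the event that there is no trap, whose probability tends to $\theta$;
\item the event that there is no fork, whose probability tends to $d_a$;
\item the statuses of the $a$ sinks. Each sink is good with probability tending to $1-p$, and is good and without a feeder with probability tending to $\gamma$.
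\end{itemize}
Moreover, whp every bad sink is reached by at most $\sqrt M$ columns.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
For an ordinary sequence, Theorems~\ref{thm:obstructions} and~\ref{thm:law} show that $\Lk$ has a sink, is weakly acyclic, and is connected with probabilities tending respectively to
\[
1-e^{-1},\qquad \theta(1-e^{p-1}),\qquad \theta e^{-1}\Big(1-p+\frac{\gamma^2}2+\sum_{a\ge3}\frac{d_a\gamma^a}{a!}\Big).
\]
Dividing gives \eqref{eq:master}. If $n\to\infty$, then the terms with $k_1<n^{1/3}$ have $k_1/M\to0$ and are covered by Theorem~\ref{thm:JSST}. If $n=r=2$ then $\theta=0$. In this case there is a sink with probability tending to $1-e^{-1}$, and whp there is a trap; we check this at the end of the proof of Theorem~\ref{thm:law}.

Finally let $r=1$, so that $U=\cB$. Whp the $b$ columns have their winners in different layers, and these layers are independent copies of $G$. A path from $w(u)$ stays in its layer until it jumps to the winner of a column. So we can couple $\Lk$ with $\Gamma$ in such a way that whp $u$ reaches $w(u')$ exactly when $u$ can reach $u'$ in $\Gamma$. Each vertex of $\Gamma$ is a sink independently with probability $1/b$, and the formula for $\Psi$ follows. By \eqref{eq:feeder}, whp every sink has a feeder. Hence whp $\Lk$ is connected exactly when $\Gamma$ has a sink that every vertex can reach. There is at most one such sink, and $S$ is independent of $G_o$, so this has probability $b\cdot b^{-1}\Prob(S=\cB)$.
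\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
It is enough to consider regular sequences. For these, $D\to\infty$ in case (i), and $D$ is bounded otherwise. In case (i), $\Psi\to1$, and $\Phi\to1$ exactly when $\rho=0$. In case (ii) we have $p>0$, and in case (iii) we have $\theta<1$, so $\lim\Phi\le\lim\Psi<1$. In case (iv), $\Gamma$ has two sinks with positive probability, so $\lim\Phi<1$. If also $n\ge3$, then with positive probability $\Gamma$ has a sink together with two vertices that point only to each other, so $\lim\Psi<1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:obstructions} and \ref{thm:law}}\label{sec:overview}

We now state five lemmas and deduce the two theorems. The letters $C$ and $c$ denote positive absolute constants whose values may change. The first lemma is the main estimate.

\begin{lemma}\label{lem:narrow}
For every shape with $n\ge3$, the expected number of narrow columns is at most $Cn$.
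\end{lemma}

The next lemma turns goodness into a local property. Call a sink \emph{$g$-rich} if at least $n^3g^3$ columns reach it along paths that visit at most $g$ layers each.

\begin{lemma}\label{lem:rich}
If $n\ge3$ and $C\le g\le\min\{k_1/16,\sqrt{M/n}\}$ is an integer, then the probability that some $g$-rich sink is bad is at most $C(1/g+ne^{-cg}+n^2/M)$.
\end{lemma}

\begin{lemma}\label{lem:allgood}
Along an ordinary sequence in case \textup{(i)}, whp every sink is good.
\end{lemma}

Lemma~\ref{lem:narrow} implies that a narrow column reaches very few vertices. The following lemma says what these can look like.

\begin{lemma}\label{lem:small}
Along an ordinary sequence, the following hold whp for each fixed $s_0$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $n\to\infty$, every column winner $v$ with $|R(v)|\le n^5$ is a sink.
\item If $r\ge3$, every column winner $v$ with $|R(v)|\le s_0$ is a sink.
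\item If $r=2$, then $R(v)$ lies in a plane for every column winner $v$ with $|R(v)|\le s_0$. If also $m=0$, this holds for every vertex $v$ with $|R(v)|\le s_0$.
\end{enumerate}
\end{lemma}

It remains to describe the neighbourhoods of sinks in cases (ii) and (iii). An \emph{object} is a potential sink or a potential trap, and it is \emph{present} if it is a sink or trap of $\Lk$. A \emph{plant} is a finite list of objects, no two of which share a value in any of the coordinates $1,\dots,r$. Its \emph{type} records the size of each member and its coordinates in $\cB$.

\begin{lemma}\label{lem:local}
Take an ordinary sequence in case \textup{(ii)} or \textup{(iii)}. Condition on the presence of a plant of fixed type that includes the sinks $z_1,\dots,z_a$. Then the following hold in the limit.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Each $z_s$ is good with probability $1-p$, independently of the others. If it is bad, it is reached by at most $\sqrt M$ columns.
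\item If $r=2$ and $m=0$, the statuses of $z_1,\dots,z_a$ are independent, with a law that does not depend on the plant. Each $z_s$ is good and without a feeder with probability $\gamma$.
\item Let $r=2$. For each ordered pair of distinct sinks $z_s,z_t$ in a common plane, the vertex of that plane with the first coordinate of $z_s$ and the second of $z_t$ is a fork with probability $1/b$. These events are independent of each other and of the outcomes in \textup{(a)} and \textup{(b)}.
\end{enumerate}
\end{lemma}

We use the following form of the Bonferroni inequalities, in which $(Z)_j$ is the falling factorial. For a random variable $Z$ with values in $\{0,1,\dots\}$ and an event $\cA$,
\begin{equation}\label{eq:bonf}
\text{if }\E[(Z)_j\one_\cA]\to\pi\kappa^j\text{ for all }j\ge0,\quad\text{then }\Prob(\cA,\,Z=0)\to\pi e^{-\kappa}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
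The presence of an object depends only on the lines that meet it. No line meets two distinct present objects, since its winner would lie in both. So the probability that a list of distinct objects is present is either zero or the product of the individual probabilities. Each vertex is a sink with probability $1/N$.

In case (i), call a list of vertices \emph{spread} if any two of their columns differ in at least two coordinates. Since $nk_2/M\to0$, almost all lists of a given length are spread. Given that a spread list consists of sinks, the events that its members have feeders depend on disjoint sets of lines. By \eqref{eq:feeder}, each member has no feeder with probability tending to $e^{-\rho}$. Now condition on a spread list $z_1,\dots,z_a$ of sinks, let $\cA$ specify which of them have feeders, and let $Z$ count the other sinks. Then \eqref{eq:bonf} applies with $\kappa=1$. Summing over $z_1,\dots,z_a$, dividing by $a!$ and using Lemma~\ref{lem:allgood} proves the theorem in this case.

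Now consider cases (ii) and (iii). The expected number of feeders in columns is at most $k_1/M$, which tends to $0$ in case (ii). If $r=2$ and $m=1$, then $k_1/M\to\infty$ and whp every sink has a feeder, by \eqref{eq:feeder}. So we need to track feeders only when $r=2$ and $m=0$.

A trap alternates between directions $1$ and $2$. If it has length $2t$, then $t\ge2$ and it uses $t$ values of each of these two coordinates. Each of its vertices must win its lines in the small directions, which has probability $1/b$. So the expected number of traps of length $2t$ is
\[
b\cdot\frac{(k_1)_t(k_2)_t}{t}\cdot(k_1k_2)^{-t}\,b^{-2t},
\]
which is at most $b^{1-2t}/t$ and tends to this value. We have $\exp(-\sum_{t\ge2}b^{1-2t}/t)=\theta$. As $b\ge2$ in case (iii), we may ignore traps longer than $2t_0$ and let $t_0\to\infty$ at the end. Put $\tau=\sum_{t=2}^{t_0}b^{1-2t}/t$ in case (iii), and $\tau=0$ in case (ii).

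Condition on a plant of sinks $z_1,\dots,z_a$. Let $\cA$ specify their statuses and the forks between them, and let $Z$ count the other present objects. Lists that do not extend $z_1,\dots,z_a$ to a plant contribute $O(1/k_r)$ to $\E(Z)_j$. For all other lists, Lemma~\ref{lem:local} shows that the conditional probability of $\cA$ has the same limit $\pi$. So \eqref{eq:bonf} applies with $\kappa=1+\tau$. Sum over $z_1,\dots,z_a$ and divide by $a!$. In this sum the coordinates in $\cB$ of the $a$ sinks are independent and uniform, so Lemma~\ref{lem:local}(c) gives the factor $d_a$. The last assertion of the theorem follows by summing Lemma~\ref{lem:local}(a), with $a=1$, over $z_1$.

When $n=r=2$, the same moment computation applies with no event $\cA$. It shows that there is no sink with probability tending to $e^{-1}$, and no trap of length at most $2t_0$ with probability tending to $\exp(-\sum_{t=2}^{t_0}1/t)$. This proves the facts used in Section~\ref{sec:random}.
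\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}]
Call a vertex $v$ \emph{confined} if $R(v)$ meets only narrow columns. The winner of a narrow column is confined, and a vertex that is not confined can reach every good sink. If there are $f$ narrow columns and $v$ is confined, then $R(v)$ meets at most $f+1$ layers, so $|R(v)|\le(f+1)^2$. By Lemma~\ref{lem:narrow}, $f$ is bounded in probability when $n$ is constant, and $f\le n^2$ whp when $n\to\infty$. So Lemma~\ref{lem:small} shows that whp:
\begin{itemize}[nosep]
\item in cases (i) and (ii), every confined column winner is a sink;
\item in case (iii), $R(v)$ lies in a plane for every confined column winner $v$, and for every confined vertex $v$ if $m=0$.
\end{itemize}
If $R(v)$ lies in a plane, then each vertex on a cycle in $R(v)$ wins one of its two lines in that plane, and so has just one out-neighbour. Thus every cycle in $R(v)$ is a trap.

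(a) A trap rules out weak acyclicity. Whp so does the absence of good sinks, since by Theorem~\ref{thm:law} the bad sinks together are reached by $o(M)$ columns. Conversely, suppose there is a good sink and no trap. Every vertex can reach a column winner $v$. If $v$ is not confined, it can reach the good sink. If $v$ is confined, then $R(v)$ contains no cycle and hence contains a sink.

(b) The conditions are necessary, since the winner of a wide column is not a sink, a feeder can reach only one sink, and a fork can reach only two. Suppose they hold. If there is just one sink, we are done by (a). Suppose there are at least two, so that there is no feeder. Whp this excludes the case $r=2$, $m=1$. We must show that each confined non-sink $v$ can reach every sink.

In cases (i) and (ii), the narrow columns are those containing sinks. Whp any two of them differ in at least two coordinates, as $nk_2/M\to0$. So $v$ lies in the column of a sink and has no edge in directions $2,\dots,n$. This makes $v$ a feeder, so no such $v$ exists.

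In case (iii) with $m=0$, the set $R(v)$ lies in a plane and contains no cycle. So it contains a non-sink all of whose out-neighbours are sinks. This vertex is not a feeder, so it is a fork. Hence there are exactly two sinks, and $v$ can reach both.
\end{proof}

\section{Probabilistic preliminaries}\label{sec:prelim}

We use the Chernoff bound $\Prob(\mathrm{Bin}(s,\delta)\le\delta s/2)\le e^{-\delta s/8}$ and the law of rare events, together with the following three standard facts.

\begin{lemma}\label{lem:second}
Let the winners of the lines be independent, and let $Z$ count the events that occur in a family, each member of which prescribes the winners of some lines. Write $\cE'\sim\cE$ if the two events involve a common line. If $\sum_{\cE'\sim\cE}\Prob(\cE'\mid\cE)\le\Delta$ for every $\cE$, then $\Prob(Z\le\E Z/2)\le4\Delta/\E Z$.
\end{lemma}
\begin{proof}
Events with no common line are independent, so $\operatorname{Var}Z\le\Delta\E Z$. Apply Chebyshev's inequality.
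\end{proof}

The next lemma is a form of the inequality of \citet{Han78}.

\begin{lemma}\label{lem:han}
If $W\subseteq V$ has size $s$, then $\sum_\ell|W\cap\ell|\log_2|W\cap\ell|\le s\log_2s$, where the sum is over the lines $\ell$ that meet $W$.
\end{lemma}
\begin{proof}
Take a uniformly random point of $W$. The left side, divided by $s$, is the sum over $j$ of the entropy of coordinate $j$ given all the other coordinates. Conditioning only on the earlier coordinates cannot decrease these terms, and the resulting sum is $\log_2s$ by the chain rule.
\end{proof}

\begin{lemma}[{see \citealp[Chapter~V]{AN72}}]\label{lem:GW}
Consider a Galton--Watson process with finitely many types and finite offspring variances, whose mean matrix is irreducible and has largest eigenvalue greater than $1$. Its vector of extinction probabilities is the smallest non-negative fixed point of the offspring generating function. Almost surely on survival, the number of individuals of each type in the first $t$ generations grows exponentially in $t$.
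\end{lemma}

The growth statement is the Kesten--Stigum theorem. The only periodic process we meet has two alternating types, and there it is applied to every second generation.

\section{Almost all columns are wide}\label{sec:wide}

In this section $n\ge3$. A \emph{sweep} from a vertex visits each of the directions $2,\dots,n$ once, in increasing order (\emph{upwards}) or decreasing order (\emph{downwards}). At each step it queries the line in that direction through the current vertex and goes to its winner. The step \emph{moves} if the winner is not the current vertex. A sweep stays in one layer, and if its lines have not been queried before then it ends in a uniformly random column.

Fix a column $u$ and a set $X\subseteq[k_1]$ of \emph{hidden} layers. We build a rooted tree $T_X(u)$. Each node $\sigma$ has a column $u_\sigma$ and an orientation, upwards or downwards. The root has column $u$ and is oriented upwards. Nodes are processed in a fixed breadth-first order, as follows.
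\begin{enumerate}[nosep]
\item Query the column $u_\sigma$ and put $x_\sigma=x(u_\sigma)$. If $x_\sigma\in X$, then $\sigma$ is a leaf.
\item Otherwise, sweep from $(x_\sigma,u_\sigma)$ in the orientation of $\sigma$. This \emph{main sweep} ends in the column of the \emph{main child}, which has the same orientation.
\item Suppose that the first step of the main sweep moved and that, unless $\sigma$ is the root, $x_\sigma$ differs from the layer of the parent of $\sigma$. Then take the first step of the opposite sweep from $(x_\sigma,u_\sigma)$. If it moves, complete this \emph{side sweep}. It ends in the column of the \emph{side child}, which has the opposite orientation.
\end{enumerate}
If we are about to query a line that was queried for an earlier node, we stop processing $\sigma$ and make it a leaf. We call this a \emph{collision}.

The lines queried for a single node are distinct. Indeed, if the upward sweep first changes coordinate $2$, then its lines in directions $j\ge3$ differ in that coordinate from those of the downward sweep. In the same way, if the downward sweep first changes coordinate $n$, then its lines in directions $j\le n-1$ differ from those of the upward sweep. The non-leaf nodes have distinct columns, so the tree is finite. If it has at least three nodes, then at least a third of them are non-leaves.

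\begin{lemma}\label{lem:tree}
There is an absolute constant $c_0>0$ such that, if $|X|=\delta k_1$ with $0\le\delta\le c_0$, and $s\le c_0M/n$, then
\[
\Prob(|T_X(u)|=s)\le C\,(14/15)^s\,(\delta+ns/M).
\]
\end{lemma}

\begin{proof}
By symmetry we may take $u$ uniformly random. Give each node $\sigma$ of the infinite binary tree of main and side children a uniform $x_\sigma\in[k_1]$ and a uniform $u_\sigma\in U$, all independent. By a \emph{variable} we mean some $x_\sigma$ or a single coordinate of some $u_\sigma$. Answer the column query at $\sigma$ with $x_\sigma$, and answer the query in direction $j$ on the sweep towards a child $\sigma'$ with coordinate $j$ of $u_{\sigma'}$. No line is queried twice and every answer is a new variable, so this generates $T_X(u)$ with the correct law.

Each node $\sigma$ has $2n-1$ \emph{potential lines}, namely its column and the lines of its two sweeps. Each is specified by $n-1$ variables. For example, the $j$-line of an upward sweep to $\sigma'$ is specified by $x_\sigma$, the coordinates of $u_{\sigma'}$ before $j$, and the coordinates of $u_\sigma$ after $j$.

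A collision at $\sigma$ says that a potential line $\ell$ of $\sigma$ equals a potential line $\ell'$, in the same direction, of an earlier node. We claim that $\ell$ and $\ell'$ are specified by disjoint sets of variables. They can share a variable only if $\ell'$ is on the sweep leading to $\sigma$. If $\ell$ is on the main sweep of $\sigma$, the two sweeps have the same orientation, so they use coordinates of $u_\sigma$ on opposite sides of $j$. If $\ell$ is on the side sweep, no collision with $\ell'$ can occur, because the side sweep is attempted only in a different layer from that of the parent. This proves the claim.

Fix a possible tree $T$ with $s$ nodes and $f$ leaves, and suppose that $T_X(u)=T$. Every leaf $\sigma$ has a \emph{reason}: either $x_\sigma\in X$, or $\ell=\ell'$ as above. Its \emph{own variables} are $x_\sigma$ in the first case, and those specifying $\ell$ in the second. They belong to $\sigma$ or to its children in the infinite tree, so different leaves have disjoint sets of own variables. The line $\ell'$ involves one node of $T$ and at most one child of that node, and at most one of these two is a leaf of $T$. So each reason involves the own variables of at most one other leaf. A digraph with out-degrees at most $1$ is $3$-colourable. Hence we can choose $\lceil f/3\rceil$ leaves, none of whose reasons involves the own variables of another chosen leaf.

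The tree has $f-1$ nodes with two children. So at least $s-3f$ nodes have exactly one child, which is not a leaf. Each such node $\sigma$ fails one of the three conditions in step~3. This event involves no own variable of any leaf. Given $u_\sigma$ and the variables exposed at earlier nodes, its probability is at most
\[
1-(1-1/k_1)(1-1/k_2)(1-1/k_n)\le7/8 .
\]

Now fix the chosen leaves and their reasons, and condition on all variables except their own variables. The chosen reasons then hold independently. Each has probability $\delta$ if it is of the first kind, and $k_j/N\le1/M$ if it is a collision in direction $j$. There are at most $(2n-1)\cdot2s$ possible pairs $(\ell,\ell')$ for each leaf, and at most $2^f$ choices of leaves. Therefore
\[
\Prob(T_X(u)=T)\le(7/8)^{s-3f}\,2^f\,(\delta+4ns/M)^{\lceil f/3\rceil}.
\]
The tree $T$ is determined by the numbers of children of its nodes in breadth-first order, and $2f-1$ of these numbers differ from $1$. So the number of trees is at most $\binom s{2f-1}2^{2f-1}\le(16/15)^s30^{2f}$. With $K=2\cdot30^2(8/7)^3$, we obtain
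\[
\Prob(|T_X(u)|=s)\le(14/15)^s\sum_{f\ge1}K^f(\delta+4ns/M)^{\lceil f/3\rceil}.
\]
If $5c_0K^3\le1/2$, the sum is at most $6K^3(\delta+4ns/M)$.
\end{proof}

We now fix $\eps=c_0/3$.

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
We may assume that $c_0M/n\ge3$, as otherwise every column is wide. The columns of the non-leaf nodes lie in $Q(u)$, so a narrow column has $|T_\emptyset(u)|\le c_0M/n$. Summing Lemma~\ref{lem:tree} over $s$ gives
\begin{equation}\label{eq:smalltree}
\Prob\big(|T_\emptyset(u)|\le c_0M/n\big)\le Cn/M.
\end{equation}
There are $M$ columns, so the lemma follows.
\end{proof}

\section{All rich sinks are good}\label{sec:rich}

We prove Lemma~\ref{lem:rich} by hiding a random set of layers. Most columns can still reach many columns with hidden winners, and a rich sink is still reached by many columns. One sweep through a hidden layer then joins the two sets.

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
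Let $X$ be a uniformly random subset of $[k_1]$ of size $\lceil k_1/(16g)\rceil$, independent of $\Lk$, and write $\Prob_X$ for probability over $X$ alone. Then $\delta=|X|/k_1$ lies between $1/(16g)$ and $1/(8g)$. Since $g$ is large and $g^2\le M/n$, we have $\delta\le c_0$ and $g\le c_0M/n$.

Let $Q_X(u)$ consist of $u$ and the columns met by paths from $w(u)$ that avoid the hidden layers. Let $A_X(u)$ be the set of columns in $Q_X(u)$ with hidden winners. Put $a_0=\delta\eps M/(2n)$, and call $u$ \emph{robust} if $\Prob_X(|A_X(u)|\ge a_0)\ge3/4$. This is a property of $\Lk$.

\emph{Most columns are robust.} Fix $X$ and explore $Q_X(u)$ one column at a time. Each new column has a hidden winner with probability $\delta$, independently of the past. By the Chernoff bound,
\[
\Prob\big(|Q_X(u)|\ge\eps M/n,\ |A_X(u)|<a_0\big)\le e^{-\delta\eps M/(8n)}\le e^{-cg}.
\]
If $|T_X(u)|>c_0M/n$ then $|Q_X(u)|\ge\eps M/n$. Summing Lemma~\ref{lem:tree} over $g\le s\le c_0M/n$ therefore gives
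\begin{equation}\label{eq:fewhidden}
\Prob\big(|T_X(u)|\ge g,\ |A_X(u)|<a_0\big)\le Ce^{-cg}.
\end{equation}
Suppose that $|T_\emptyset(u)|\ge g$. With $\Prob_X$-probability at least $1-g\delta\ge7/8$, none of the layers seen at its first $g$ nodes is hidden, and then $|T_X(u)|\ge g$. If $u$ is also not robust, the event in \eqref{eq:fewhidden} thus has $\Prob_X$-probability at least $1/8$. By \eqref{eq:smalltree} and Markov's inequality,
\begin{equation}\label{eq:robust}
\Prob(u\text{ is not robust})\le C(n/M+e^{-cg}).
\end{equation}

\emph{Rich sinks survive hiding.} Let $B_X(z)$ be the set of columns that reach $z$ along a path avoiding the hidden layers. A path that visits at most $g$ layers meets a hidden one with probability at most $1/8$. So Markov's inequality gives $\Prob_X(|B_X(z)|\ge n^3g^3/2)\ge3/4$ for every $g$-rich sink $z$.

\emph{Revealing the hidden layers.} Fix $X$, a column $u$ and a vertex $z$. Reveal all lines inside layers that are not hidden. For each column, reveal whether its winner is hidden, and reveal the winner if it is not. This determines $A=A_X(u)$ and $B=B_X(z)$, and also the event $\cE_X$ that $z$ is a sink, $|A|\ge a_0$ and $|B|\ge n^3g^3/2$. Suppose $\cE_X$ holds. The values $x(v)$ for $v\in A$ are independent and uniform on $X$, and nothing is known about the hidden layers.

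For $v\in A$, $x\in X$ and $v'\in B$, consider the event that $x(v)=x$ and that the upward sweep from $(x,v)$ ends at $(x,v')$. It prescribes the winners of $n$ lines and has probability $1/(|X|M)$. If it occurs, then $u$ reaches $z$. The number $Z$ of these events that occur has mean $|A||B|/M$.

Fix one such event. Another event that is compatible with it cannot share its column. If the first line they share has direction $j\ge2$, then they use the same layer, their starting columns agree after coordinate $j$, and the two sweeps coincide from that line onwards. This leaves at most $k_2\cdots k_j$ choices for the second event, each with conditional probability $1/(|X|k_2\cdots k_{j-1})$. So Lemma~\ref{lem:second} applies with $\Delta=1+\sum_{j\ge2}k_j/|X|\le n/\delta$, and
\[
\Prob(u\text{ does not reach }z\mid\cE_X)\le\frac{4n}{\delta}\cdot\frac{2M}{a_0n^3g^3}\le\frac{C}{ng}.
\]

If $u$ is robust and $z$ is a $g$-rich sink, then $\Prob_X(\cE_X)\ge1/2$. Also $\Prob(\cE_X)\le1/N$. Summing over $z$, the probability that $u$ is robust and fails to reach some $g$-rich sink is at most $C/(ng)$. With \eqref{eq:robust}, the expected number of columns that fail to reach some $g$-rich sink is at most
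\[
CM\big(1/(ng)+e^{-cg}+n/M\big).
\]
If a $g$-rich sink is bad, then some wide column $u$ fails to reach it, and so do all the columns of $Q(u)$. There are at least $\eps M/n$ of these, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:allgood}]
Condition on $z=(x_0,u_0)$ being a sink. Let $\cP$ be a family of paths in $U$ that end at $u_0$, where each step changes one coordinate. For $x\ne x_0$ and a path $P\in\cP$ starting at $u$, consider the event that $x(u)=x$ and that the copy of $P$ in layer $x$ is a directed path of $\Lk$. It implies that $u$ reaches $z$ using two layers. Let $Z$ count the events that occur. In both families below, distinct events with the same starting column are incompatible, so at least $Z$ columns reach $z$ in this way. Also, two compatible paths that share a line coincide from the winner of that line onwards.

If $n\to\infty$, let $\cP$ consist of the paths with five steps in strictly increasing directions. Then
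\[
\E Z=(1-1/k_1)\sum_{2\le j_1<\dots<j_5\le n}\ \prod_{i=1}^5(1-1/k_{j_i})\ge\frac1{64}\binom{n-1}5 .
\]
To choose a path that merges with a given one, choose the first shared line (at most $5$ ways), the vertex at which the path enters it (at most $k_1$ ways), and up to four earlier steps. Each earlier step contributes at most $\sum_j(k_j-1)/k_j\le n$ to the sum of conditional probabilities, and the starting column contributes a factor $1/k_1$. So Lemma~\ref{lem:second} applies with $\Delta=1+5n^4$, and $Z\ge n^4$ whp. The expected number of sinks is $1$, so whp every sink is $g$-rich for $g=\lfloor n^{1/4}\rfloor$. Since $k_1\ge n^{1/3}$ and $M\ge2^{n-1}$, Lemma~\ref{lem:rich} shows that whp every sink is good.

If $n$ is constant and $j,j'$ are two medium players, fix $t$. Let $\cP$ consist of the paths with between $1$ and $t$ steps that alternate between directions $j$ and $j'$, begin with $j$, and never return a coordinate to an earlier value. Each length contributes $1+o(1)$ to $\E Z$, so $\E Z\to t$. Counting merging paths as before gives $\Delta=1+t^2\max\{k_j,k_{j'}\}/k_1=1+o(1)$. As $t$ is arbitrary, $Z\to\infty$ in probability. So for each fixed $g\ge2$, whp every sink is $g$-rich. Apply Lemma~\ref{lem:rich} and let $g\to\infty$.
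\end{proof}

\section{Small closed sets have a simple form}\label{sec:small}

A set $W\subseteq V$ is \emph{closed} if it contains the winner of every line that meets it. Each set $R(v)$ is closed.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $W=R(v)$ have size $s\ge2$. Let $a_j$ be the number of values that coordinate $j$ takes on $W$, and let $L_j$ be the number of $j$-lines that meet $W$. Put $E_t=\sum_{j\le t}(a_j-L_j)$.

Coordinate $i$ is constant on each $j$-line with $j\ne i$, so
\begin{equation}\label{eq:aL}
a_i\le L_j\qquad(i\ne j).
\end{equation}
Summing along a cyclic permutation of $[t]$ gives $E_t\le0$ for $t\ge2$. If $v$ is a column winner, then every layer that meets $W$ contains a column winner in $W$, so $E_1\le0$ too. In that case, for every $t$,
\begin{equation}\label{eq:abel}
\prod_{j\le t}k_j^{a_j-L_j}=k_t^{E_t}\prod_{j<t}(k_j/k_{j+1})^{E_j}\le k_t^{E_t}.
\end{equation}

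List $W$ so that each vertex after the first shares a line with an earlier one. The \emph{pattern} of the list records, for each such vertex, the earlier vertex, the direction of the line, and whether the changed coordinate takes a new value or a specified earlier value. There are at most $(ns^2)^s$ patterns. A pattern determines all the $a_j$ and $L_j$, and at most $\prod_jk_j^{a_j}$ lists have a given pattern. By Lemma~\ref{lem:han}, a given set $W$ is closed with probability
\[
\prod_{\ell\,:\,\ell\cap W\ne\emptyset}\frac{|W\cap\ell|}{|\ell|}\le s^s\prod_jk_j^{-L_j}.
\]
So the expected number of closed sets with a given pattern is at most $s^s\prod_jk_j^{a_j-L_j}$.

(a) We have $\sum_ja_j\le n+s-1$. Since $\sum_\ell|W\cap\ell|=ns$, Lemma~\ref{lem:han} also gives $\sum_jL_j\ge ns-s\log_2s$. Thus $E_n\le s\log_2s-(n-1)s/2$. By \eqref{eq:abel} and $k_n^{E_n}\le2^{E_n}$, the expected number of sets $R(v)$ of size $s$, with $v$ a column winner, is at most $(ns^42^{-(n-1)/2})^s$. The sum over $2\le s\le n^5$ tends to $0$.

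(b), (c) Now $n$ and $s$ are bounded, so there are boundedly many patterns. By \eqref{eq:abel}, each contributes $O(k_r^{E_r})$. If $r=2$ and $m=0$, this bound holds even when $E_1>0$, because $k_1/k_2$ is bounded. So whp only patterns with $E_r=0$ occur.

Suppose $E_r=0$. Every ordered pair of distinct $i,j\in[r]$ appears in some cyclic permutation of $[r]$, so equality holds in \eqref{eq:aL} for all such pairs. This means that two vertices of $W$ that agree in coordinate $i$ lie on a common $j$-line. Consequently no two distinct vertices of $W$ share a line in a direction outside $\{i,j\}$. If $r\ge3$, this excludes every direction, contradicting $s\ge2$. If $r=2$, it shows that $W$ lies in a plane.
\end{proof}

\section{The number of good and bad sinks}\label{sec:local}

This section proves Lemma~\ref{lem:local}. Throughout, $n\ge3$ is constant, $r\ge2$ and $m\le1$.

Let $\cZ$ be the following Galton--Watson process with type set $I$, started with one individual of each type. An individual of type $i$ draws a copy of $H$. It then has independent Poisson numbers of children of each type $j$, with means
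\begin{equation}\label{eq:means}
H\,(m\mu+\one_{j\ne i})\,\alpha_i/\alpha_j .
\end{equation}
The mean matrix is irreducible, with largest eigenvalue $\mu(|I|m\mu+|I|-1)$. This exceeds $1$, because either $r\ge3$, or $b\ge2$ and so $\mu>1$. By Lemma~\ref{lem:GW} and \eqref{eq:q}, the descendants of an individual of type $i$ die out with probability $q_i$, and $\cZ$ dies out with probability $p$.

\subsection{Exploring backwards from the sinks}

Write vertices as $(y,\beta)$, with $y\in Y=[k_1]\times\dots\times[k_r]$ and $\beta\in\cB$. We call $y$ a \emph{cell}. The lines in the small directions define independent copies $G_y$ of $G$, one for each cell. A \emph{rod} is a line of $Y$, and it is large or medium according to its direction. Medium rods exist only if $m=1$. They then all have direction $r$, and so are disjoint.

A rod $\lambda$ carries the $b$ lines $\lambda\times\{\beta\}$ of $V$. The cell containing the winner of such a line is the \emph{pointer} of $\lambda$ with \emph{label} $\beta$, and it is called large or medium along with $\lambda$. The pointers are independent, uniform on their rods, and independent of the graphs $G_y$. Conditioning on the plant fixes boundedly many pointers and affects the graphs only in their cells. We call these cells \emph{planted}.

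We first grow a forest of rods, looking only at pointers. Its roots are the rods through the cells of $z_1,\dots,z_a$. The planted pointer of a root is its \emph{entry pointer}. Whenever a rod joins the forest, we reveal all its pointers. To \emph{test} a rod is to reveal which pointers of other rods lie in it. A pointer is \emph{found} by a test if its position was not known before.

We start by testing the medium roots. They contain $o(k_1)$ cells, so whp no large pointer is found. We then \emph{expand} the large rods of the forest in breadth-first order. To expand $\lambda$, test it, and then test every medium rod that was found to have a pointer in $\lambda$. This produces links of two kinds.
\begin{itemize}[nosep]
\item A \emph{direct link} is a large pointer found in $\lambda$. Its rod becomes a child of $\lambda$.
\item An \emph{indirect link} is a medium pointer found in $\lambda$, together with a large pointer found in the rod of that medium pointer. The medium rod becomes a child of $\lambda$, and the large rod becomes a child of the medium rod.
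\end{itemize}
The pointers in a link are the entry pointers of the new rods. We add rods and their pointers to the forest one at a time. A value of a coordinate is \emph{used} once it has appeared in that coordinate of a planted cell or of a pointer of a forest rod.

\begin{claim}
Fix a number of expansions. When a rod of direction $i$ is expanded, the numbers of links with given directions and labels are, conditionally on the past, asymptotically independent and Poisson. The mean is $\alpha_i/\alpha_j$ for direct links of each direction $j\in I\setminus\{i\}$ and each label. If $m=1$, it is also $\alpha_i/\alpha_j$ for indirect links of each large direction $j\in I$ and each pair of labels. Moreover, whp:
\begin{enumerate}[label=\textup{(F\arabic*)},nosep]
\item the entry pointer of each non-root rod has a previously unused value in the direction of its parent, and each non-entry pointer of a forest rod has a previously unused value in the direction of that rod;
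\item each medium rod found while expanding $\lambda$ crosses $\lambda$ at a value that was unused before this expansion, and not at the cell of a direct link.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the number of expansions. We may assume that so far there are $O(1)$ forest rods and used values, and that $O(k_1/k_r)=o(k_1)$ medium rods have been tested. A large rod then has $o(k_1)$ cells on other tested rods, and a medium rod has $O(1)$. The pointers of unknown position are independent, and each is uniform on the cells of its rod that are not on other tested rods. So a pointer of direction $j$ lies in each such cell with probability $(1+o(1))/k_j$.

Let $\lambda$ have direction $i$. It has $(1-o(1))k_i$ cells not on other tested rods, and each is crossed by one rod of every other direction. The law of rare events gives the statement on direct links.

If $m=1$, then $k_i/k_r\to\infty$, so whp $(1+o(1))k_i/k_r$ medium pointers of each label are found. Whp only $o(k_1/k_r)$ medium rods have two of them. Those rods contain $o(k_1)$ cells, so whp they contain no large pointer. For each medium label, the remaining rods supply $(1+o(1))k_i$ untested cells, and any one large rod contains only $o(k_1)$ of these. The law of rare events now gives the statement on indirect links. It also follows that the inductive bounds persist.

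It remains to bound the expected numbers of violations of (F1) and (F2). Direct links at a used value, and pairs of direct links at one value, contribute $O(1/k_1)$. Each of the following contributes $O(1/k_r)$: medium pointers found at a used value; direct links on a medium rod that is found; indirect links whose large pointer has a used value in direction $r$; and pairs of indirect links whose large pointers agree in direction $r$. Pairs of indirect links through one medium rod contribute $O((k_1/k_r)(k_r/k_1)^2)=o(1)$. Finally, the $O(1)$ non-entry pointers are almost uniform on their rods, so whp they take unused values.
\end{proof}

Assume (F1) and (F2). Each non-root rod has a fixed coordinate whose value was unused when the rod joined, so it avoids all planted cells and all earlier pointers of the forest. A later pointer with a new value in direction $d$ can lie on an earlier rod only if that rod has direction $d$. Apart from the entry pointers of the roots, it follows that:
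\begin{itemize}[nosep]
\item the pointers of the forest rods lie in distinct unplanted cells;
\item such a pointer lies on no other forest rod, except that an entry pointer lies on the parent.
\end{itemize}
Also, by (F2), a tested medium rod outside the forest contains no large pointer.

\subsection{Proof of Lemma \ref{lem:local}}

Fix $t$. By the Claim, the number of expansions needed for $t$ generations of large rods is bounded in probability, so the conclusions above hold whp for these generations. Now reveal the graphs $G_y$ in the unplanted cells of the pointers of the forest. They are independent copies of $G$.

For a forest rod $\lambda$, the graphs at its pointers define a digraph on the labels, in the way that $\Gamma$ was defined. Let $S_\lambda$ be the set of labels that can reach the entry label in this digraph. It does not depend on the graph at the entry pointer. So the sets $S_\lambda$ are independent, and $h(S_\lambda)$ is distributed as $H$.

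Call the roots \emph{live}. Call a child of $\lambda$, with entry label $\beta$ and entry cell $y$, live if $\lambda$ is live and $\beta$ can reach $S_\lambda$ in $G_y$. If $\lambda$ is live and $\beta\in S_\lambda$, then the line $\lambda\times\{\beta\}$ reaches the sink at the root of its tree.

Let $\lambda$ be a live large rod and condition on $S_\lambda$. The probability that a direct link is live, summed over its label, is $h(S_\lambda)$. The probability that both rods of an indirect link are live, summed over the two labels, is $h(S_\lambda)\mu$. By Poisson thinning, the live large rods have offspring means \eqref{eq:means}. So, for $t$ generations, they can be coupled whp with independent copies $\cZ_1,\dots,\cZ_a$ of $\cZ$, one for each sink.

Suppose $\cZ_s$ dies out before generation $t$. Trace backwards any path to $z_s$ from the winner of a large line. By the properties of the forest, each large or medium line whose winner it passes through has the form $\lambda\times\{\beta\}$, with $\lambda$ live and $\beta\in S_\lambda$. So the number of columns that reach $z_s$ is bounded in probability.

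Suppose instead that $\cZ_s$ survives. Each individual of type $1$ in the first $t$ generations gives a different column that reaches $z_s$. The path can be chosen to use each line at most once, so it changes layer at most $b$ times for each rod of direction $1$. It therefore visits at most $g=b(t+1)+1$ layers. By Lemma~\ref{lem:GW}, the probability that $\cZ_s$ survives but has fewer than $n^3g^3$ such individuals tends to $0$ as $t\to\infty$. Outside this event, $z_s$ is $g$-rich.

To apply Lemmas~\ref{lem:narrow} and~\ref{lem:rich}, we must transfer them to the conditioned graph. Let $Z$ count the present plants of the given type. By the moment computation in Section~\ref{sec:overview}, $\E Z$ tends to a positive constant and $\E Z^2=O(1)$. All these plants are equivalent under relabelling the actions. So for any event $\cE$ that is invariant under relabelling,
\[
\Prob(\cE\mid\text{the plant is present})=\frac{\E[Z\one_\cE]}{\E Z}=O\big(\sqrt{\Prob(\cE)}\big).
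\]
Hence, in the conditioned graph, whp most columns are wide. Also, the upper limit of the probability that some $g$-rich sink is bad tends to $0$ as $g\to\infty$. Now let $t\to\infty$. Up to an event of vanishing probability, $z_s$ is good if $\cZ_s$ survives, and otherwise $z_s$ is bad and is reached by at most $\sqrt M$ columns. This proves (a).

For (b), let $r=2$, $m=0$ and $\{i,j\}=\{1,2\}$. The feeders of $z_s$ on its $i$-line correspond to certain direct links to its root of direction $i$. These are the links whose label is that of $z_s$ and is a sink of the graph in the entry cell. All of them are live. In the limit their number is Poisson with mean $\alpha_i/(b\alpha_j)=\kappa_i$, independently of the other live children, whose mean number given $H$ is $H\alpha_i/\alpha_j-\kappa_i$. So this root has no feeder with probability $e^{-\kappa_i}$. It has no feeder and finitely many descendants with probability
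\[
e^{-\kappa_i}\,\E\exp\big(-(H\alpha_i/\alpha_j-\kappa_i)(1-q_j)\big)=q_i\,e^{-\kappa_iq_j}.
\]
The two roots are independent. Hence $z_s$ is good and has no feeder with limiting probability $e^{-\kappa_1-\kappa_2}-q_1q_2e^{-\kappa_1q_2-\kappa_2q_1}=\gamma$.

For (c), the vertex in question has edges to both sinks. It is therefore a fork exactly when it is a sink of the graph in its own cell, which has probability $1/b$. These cells are distinct and unplanted. Both their coordinates were used from the start, so by (F1) they contain no pointer of the forest. Their graphs are thus independent of each other and of everything revealed above. \qed

\begin{thebibliography}{99}\small

\bibitem[Ajtai et~al.(1982)]{AKS82}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2:1--7, 1982.

\bibitem[Amiet et~al.(2021a)]{ACH21}
B.~Amiet, A.~Collevecchio and K.~Hamza. When ``better'' is better than ``best''. \emph{Operations Research Letters} 49:260--264, 2021.

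\bibitem[Amiet et~al.(2021b)]{ACSZ21}
B.~Amiet, A.~Collevecchio, M.~Scarsini and Z.~Zhong. Pure Nash equilibria and best-response dynamics in random games. \emph{Mathematics of Operations Research} 46:1552--1572, 2021.

\bibitem[Athreya and Ney(1972)]{AN72}
K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem[Collevecchio et~al.(2024)]{CNZ24}
A.~Collevecchio, T.-M. Nguyen and Z.~Zhong. Finding pure Nash equilibria in large random games. arXiv:2406.09732, 2024.

\bibitem[Han(1978)]{Han78}
T.~S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Information and Control} 36:133--156, 1978.

\bibitem[Hart and Mas-Colell(2003)]{HM03}
S.~Hart and A.~Mas-Colell. Uncoupled dynamics do not lead to Nash equilibrium. \emph{American Economic Review} 93:1830--1836, 2003.

\bibitem[Hart and Mas-Colell(2006)]{HM06}
S.~Hart and A.~Mas-Colell. Stochastic uncoupled dynamics and Nash equilibrium. \emph{Games and Economic Behavior} 57:286--303, 2006.

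\bibitem[Heinrich et~al.(2023)]{HJM23}
T.~Heinrich, Y.~Jang, L.~Mungo, M.~Pangallo, A.~Scott, B.~Tarbush and S.~Wiese. Best-response dynamics, playing sequences, and convergence to equilibrium in random games. \emph{International Journal of Game Theory} 52:703--735, 2023.

\bibitem[Johnston et~al.(2023)]{JSST23}
T.~Johnston, M.~Savery, A.~Scott and B.~Tarbush. Game connectivity and adaptive dynamics. arXiv:2309.10609, 2023 (version of June 2026).

\bibitem[Johnston et~al.(2026)]{JSST26}
T.~Johnston, M.~Savery, A.~Scott and B.~Tarbush. Game connectivity and adaptive dynamics in many-action games. arXiv:2601.05965, 2026.

\bibitem[Karelas et~al.(2026)]{KLZ26}
G.~N. Karelas, G.~Lugosi and R.-R. Zhang. Cycle structure of best-response dynamics in random bimatrix games. arXiv:2610.29153, 2026.

\bibitem[Pangallo et~al.(2019)]{PHF19}
M.~Pangallo, T.~Heinrich and J.~D. Farmer. Best reply structure and equilibrium convergence in generic games. \emph{Science Advances} 5:eaat1328, 2019.

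\bibitem[Rinott and Scarsini(2000)]{RS00}
Y.~Rinott and M.~Scarsini. On the number of pure strategy Nash equilibria in random games. \emph{Games and Economic Behavior} 33:274--293, 2000.

\bibitem[Young(2004)]{Young04}
H.~P. Young. \emph{Strategic Learning and Its Limits}. Oxford University Press, 2004.

\end{thebibliography}

\end{document}
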